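\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\rel}{\mathfrak r}

\newtheorem{introtheorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{remk}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{nota}{Conventions}

\title{Null maps between Kac--Moody classifying spaces\\ and free Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be an indecomposable, non-affine Kac--Moody group. We prove that restriction to the maximal torus detects null self-maps of $BK$ if and only if the even rational homotopy groups of $K$ form a free Lie algebra. This is also equivalent to the vanishing of a single derived limit, $\lim^2$, and it forces all higher derived limits to vanish. Freeness passes to subdiagrams, which lets us decide it in many cases. Detection holds for every such $K$ with at most three nodes. It fails for every hyperbolic group with at least five nodes, and for every indefinite simply laced group with at most two exceptions. One of the counterexamples is 2-spherical, so a theorem of Foley must be corrected. We also determine all Kac--Moody sources for which detection holds with an arbitrary Kac--Moody target.
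\end{abstract}

\section{Introduction}

Jackowski, McClure and Oliver \cite{JMO} showed that a map between the classifying spaces of compact connected Lie groups is null as soon as it is null on a maximal torus. Aguad\'e and Ruiz \cite{AR} studied the corresponding problem for non-affine Kac--Moody groups of rank two, and Foley \cite{Fo} studied it in all ranks. For Kac--Moody groups $\Gamma$ and $K$, we say that null maps $B\Gamma\to BK$ are \emph{detected on the torus} if every map that is null on the classifying space of the maximal torus of $\Gamma$ is null.

Foley proved that detection always holds after $p$-completion, and he identified the integral obstructions. They lie in the derived limits of $H^*(D_\Gamma;\Q)$, where $D_\Gamma$ is the diagram of classifying spaces of the standard compact Levi subgroups. Theorem 3 of \cite{Fo} asserts detection for self-maps of $BK$ when $K$ is indecomposable, non-affine and 2-spherical. Here 2-spherical means that no subdiagram of finite type has more than two nodes. The case of a general indecomposable, non-affine $K$ was left open, and \cite[Question 7.7]{Fo} asks when $\lim^2$, and more generally all even higher limits, vanish.

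Our main result is an exact criterion, with no hypothesis on the spherical subsets and no symmetrizability hypothesis. Put
\[
L(K)=\bigoplus_{m\ge1}L_m,\qquad L_m=\pi_{2m}(K)\otimes\Q .
\]
The Samelson product makes $L(K)$ an ordinary Lie algebra, graded by the \emph{weight} $m$.

\begin{introtheorem}\label{A}
For an indecomposable, non-affine Kac--Moody group $K$, the following are equivalent.
\begin{enumerate}[(i)]
\item Null maps $BK\to BK$ are detected on the torus.
\item Null maps $BK\to BK_1$ are detected on the torus for every indecomposable, indefinite Kac--Moody group $K_1$.
\item $\lim^2H^*(D_K;\Q)=0$.
\item $\lim^iH^*(D_K;\Q)=0$ for all $i\ge2$.
\item $L(K)$ is a free Lie algebra, possibly zero.
\end{enumerate}
If these conditions fail, then uncountably many homotopy classes of self-maps of $BK$ are null on the torus.
\end{introtheorem}

\noindent
Thus, for these groups, the two parts of Foley's question have the same answer. Condition (v) is inherited by subdiagrams, and this shows that detection often fails. Write $\chi(W)=\sum_I(-1)^{|I|}/|W_I|$, summed over the spherical subsets, for the Euler characteristic of a Weyl group.

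\begin{introtheorem}\label{B}
The conditions of Theorem \ref{A} fail if the Dynkin diagram contains any of the following full subdiagrams:
\begin{enumerate}[(a)]
\item an affine diagram with at least four nodes;
\item a connected indefinite diagram $J$ with $\chi(W_J)>0$;
\item a diagram with two components, both non-spherical and both with at least three nodes;
\item the simply laced complete graph on four nodes.
\end{enumerate}
In particular, they fail for every hyperbolic group with at least five nodes, such as $E_{10}$. They also fail for every indecomposable, indefinite, simply laced group, except possibly for the two diagrams obtained by joining a fourth node to one or to two nodes of a triangle.
\end{introtheorem}

\noindent
The diagram in (d) is 2-spherical. Hence Theorem 3 of \cite{Fo}, and the vanishing result \cite[Theorem 5.9]{Fo} on which it rests, are false as stated. Remark \ref{error} locates the error. It does not affect the $p$-local theorem of \cite{Fo}, which we use.

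In place of that vanishing result we prove the following. Let $m_{ij}$ be the order of $s_is_j$ in the Weyl group. Call a diagram \emph{elementary} if each component is of finite type or has two nodes. Let $\mathcal C$ be the smallest class of diagrams that contains the elementary diagrams and all diagrams with three nodes, and that is closed under the following gluing: $J_1\cup J_2\in\mathcal C$ whenever $J_1,J_2\in\mathcal C$, the diagram $J_1\cap J_2$ is elementary, and $m_{ij}=\infty$ for all $i\in J_1\setminus J_2$ and $j\in J_2\setminus J_1$.

\begin{introtheorem}\label{C}
If the diagram of $K$ lies in $\mathcal C$, then $\lim^iH^*(D_K;\Q)=0$ for all $i\ge2$.
\end{introtheorem}

\noindent
For example, $\mathcal C$ contains every four-node diagram with some $m_{ij}=\infty$. It also contains every diagram whose nodes can be ordered so that, for each $j$, at most two $i<j$ have $m_{ij}<\infty$.

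Theorem 2 of \cite{Fo} gives detection for every Kac--Moody target when the source is compact. The next result is its optimal extension to Kac--Moody sources. It also settles the affine case omitted from Theorem \ref{A}.

\begin{introtheorem}\label{D}
Let $\Gamma$ be a Kac--Moody group. Null maps $B\Gamma\to BK$ are detected on the torus for all Kac--Moody groups $K$ if and only if the diagram of $\Gamma$ is elementary. If $\Gamma$ is affine, then null self-maps of $B\Gamma$ are detected on the torus if and only if its diagram has two nodes.
\end{introtheorem}

The closest work since \cite{Fo} concerns the cohomology of $BK$. Zhao and Gao \cite{ZG} determined the rational homotopy type of $BK$ for generic Kac--Moody groups. Zhao, Gao and Ruan \cite{ZGR} expressed $H^*(BK;\Q)$ in general through subquotients of rings of invariants. Ruan and Zhao \cite{RZ} treated three nodes and found the rational cohomology ring in all cases but one. In that case their answer contains a $\lim^2$ summand, which is zero by Theorem \ref{C}. Our main tool is a bigraded minimal model of $BK$ that relates $\lim^i$ to the Lie algebra cohomology $H^i(L(K))$.

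We do not obtain a list of all diagrams that satisfy Theorem \ref{A}. One of the two undecided simply laced cases is already a problem about the cohomology of a Bianchi group in all weights; see Question \ref{open}.

\begin{nota}
Kac--Moody groups are the unitary forms of \cite[7.4]{Ku}. The group $K=K(A)$ has a generalized Cartan matrix $A$ of size $n$ and corank $c$, maximal torus $T$, and Weyl group $W$ with growth series $W(t)$. We set $\h=\pi_1(T)\otimes\Q$ and write $S=\bigoplus S^j=H^*(BT)$ for the polynomial functions on $\h$. Cohomology of spaces is rational. Primes denote the same objects for the simply connected group $K'\le K$. Thus $\h'$ is the span of the coroots, $K\simeq K'\times(S^1)^c$ as a space, and $L(K')=L(K)$. Subdiagrams are always full. The words affine and indefinite include indecomposable. Results of \cite{Fo} are cited as stated and numbered in the arXiv version.

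Sections \ref{obs} and \ref{model} set up the obstructions and the model. Section \ref{vanish} proves Theorems \ref{C} and \ref{D}. Section \ref{odd} proves Theorem \ref{A}; the main work there is to show that a relation in $L(K)$ gives an obstruction in a degree where $K$ has rational homotopy. Section \ref{examples} proves Theorem \ref{B}.
\end{nota}

\section{Obstructions and Weyl group cohomology}\label{obs}

We use \cite[Theorem 1]{Fo} in the following form. If $\Gamma$ is a torus or a Kac--Moody group, then the null component of the pointed mapping space $\mathrm{map}_*(B\Gamma,BK^\wedge_p)$ is weakly contractible, and a map $B\Gamma\to BK_p^\wedge$ that is null on the maximal torus is null. The next statement is \cite[Theorem 4.3]{Fo}. We include a short proof by a standard argument from the theory of phantom maps \cite{Za,RT}.

\begin{prop}\label{phantom}
Let $N^k\subset H^k(B\Gamma)$ be the kernel of restriction to the maximal torus $T_\Gamma$. The homotopy classes of maps $B\Gamma\to BK$ that are null on $BT_\Gamma$ are in bijection with
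\[
\prod_{k\ge1}N^k\otimes\pi_k(K)\otimes\widehat\Z/\Z .
\]
\end{prop}

\begin{proof}
The space $BK$ is simply connected and of finite type. Let $Y$ be the homotopy fiber of $BK\to\widehat{BK}=\prod_pBK^\wedge_p$. It is nilpotent, and $\pi_kY=\pi_k(K)\otimes\widehat\Z/\Z$ is a rational vector space. The map $\Omega\widehat{BK}\to Y$ is onto on homotopy groups. It factors through the rationalization of $\Omega\widehat{BK}$, which is a product of Eilenberg--MacLane spaces. Choosing linear sections on homotopy groups gives $Y\simeq\prod_kK(\pi_kY,k)$.

Let $X$ be $B\Gamma$ or $BT_\Gamma$. By the quoted theorem, $[X,Y]_*\to[X,BK]$ is injective. Its image consists of the maps that are null in $\widehat{BK}$, and these include all maps that are null on $BT_\Gamma$. So the required set is the kernel of $[B\Gamma,Y]_*\to[BT_\Gamma,Y]_*$.
\end{proof}

The rest of this section applies to $K'$ as well as to $K$. Let $N(T)$ be the normalizer of $T$. The spaces $BN(T)$ and $BK$ have compatible decompositions over the spherical subsets, so $BN(T)\to BK$ is a rational cohomology isomorphism. Moreover,
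\[
{\lim}^iH^{2j}(D_K)\cong H^i(W;S^j).
\]
For these facts see \cite{BK,Ki1,Ki2} and \cite[Theorem 5.1]{Fo}.

Following Kitchloo \cite{Ki2}, we separate these groups with an Adams operation. The standard lifts of the simple reflections generate a subgroup $\widetilde W\le N(T)$. It maps onto $W$ and meets $T$ in elements of order at most two. Hence $\psi(tu)=t^3u$, for $t\in T$ and $u\in\widetilde W$, defines an endomorphism of $N(T)$. In the Serre spectral sequence of $BT\to BN(T)\to BW$, it acts on $H^i(W;S^j)$ by $3^j$. The spectral sequence therefore collapses, and the eigenspaces give a multiplicative decomposition
\begin{equation}\label{split}
H^k(BK)=\bigoplus_{i+2j=k}H^i(W;S^j).
\end{equation}
Restriction to $BT$ is the projection onto $H^0(W;S)=S^W$.

The Davis complex of $W$ is contractible and has one orbit of $|I|$-cells for each spherical subset $I$. The stabilizer $W_I$ acts on the orientation of the cell by the determinant \cite[Chapters 7, 8]{Da}. So $H^*(W;S)$ is the cohomology of a complex
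\begin{equation}\label{davis}
C^i=\bigoplus_{I\text{ spherical},\ |I|=i}\{f\in S: s_kf=-f\text{ for all }k\in I\}.
\end{equation}
In particular, $H^i(W;S)=0$ for $i>n$, and $H^i(W;\Q)=0$ for $i>0$. Let $r=\dim\h$, and let $N_I$ be the number of reflections in $W_I$. The summand indexed by $I$ has Hilbert series $t^{N_I}/((1-t)^rW_I(t))$. Steinberg's formula \cite[Chapter 17]{Da} states that
\begin{equation}\label{steinberg}
\frac1{W(t)}=\sum_{I\text{ spherical}}(-1)^{|I|}\frac{t^{N_I}}{W_I(t)}.
\end{equation}
It follows that
\begin{equation}\label{euler}
\sum_{i,j}(-1)^i\dim H^i(W;S^j)\,t^j=\frac1{(1-t)^rW(t)}.
\end{equation}

\section{A bigraded minimal model}\label{model}

Write $L=L(K)$, $l_m=\dim L_m$ and $P(t)=\prod_m(1-t^m)^{-l_m}$. We need two known results.

First, for every Kac--Moody group, the image of $H^*(K/T)\to H^*(K)$ is the Hopf subalgebra $H^*(K/T)\otimes_S\Q$, and the quotient by it is exterior on odd generators \cite{Ka1}, \cite[Section 2]{Ki1}. Hence this image is polynomial, with Hilbert series $P(t)$ when degrees are halved. Also $L_1=0$, and the Hurewicz map $L_m\to H_{2m}(K/T)$ is injective.

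Second, suppose that $K$ is indefinite. Put $\epsilon=1$ if $A$ is symmetrizable and $\epsilon=0$ otherwise. Then the odd rational homotopy of $K'$ is $\Q^\epsilon$, in degree three, and
\begin{equation}\label{kac}
P(t)=\frac{(1-t)^nW(t)}{(1-t^2)^\epsilon};
\end{equation}
see \cite{Ka2,ZJ1}. When $\epsilon=1$ we write $q\in S^2$ for the nondegenerate invariant quadratic form on $\h$.

Choose a minimal graded presentation $L=F/\rel$ with $F$ free. Let $w=w(K)$ be the least weight in which $\rel\ne0$, with $w=\infty$ if $L$ is free. The group $H^2(L)$ is dual to $\rel/[F,\rel]$. Since $F_1=0$, we have $w\ge4$, and
\begin{equation}\label{hopf}
H^2(L)_j\cong\rel_j^*\quad(j\le w+1),\qquad H^3(L)_j=0\quad(j\le w).
\end{equation}
The second statement holds because the Chevalley--Eilenberg complexes of $L$ and $F$ agree in word length at least two and weight at most $w$.

\begin{lem}\label{heredity}
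For every subdiagram $J$, the map $L(K(A_J))\to L(K)$ is an injection of Lie algebras, and $w(K(A_J))\ge w(K)$.
\end{lem}

\begin{proof}
The map is induced by the homomorphism $K'(A_J)\to K$. On flag varieties this is the inclusion of a union of Schubert cells, so it is injective in homology. The Hurewicz maps above are injective, and the first claim follows.

In weights less than $w(K)$, we may regard $L(K(A_J))$ as a subspace of $F$. The subalgebra that it generates is free by the Shirshov--Witt theorem, and it agrees with $L(K(A_J))$ in those weights.
\end{proof}

\begin{thm}\label{bigraded}
Let $K$ be indefinite. The minimal model of $BK$ has the form $M=R\otimes\Lambda V$, with an additional grading by weight, and the following properties.
\begin{enumerate}[(a)]
\item $R\cong S^W$ is polynomial on $c$ linear forms and, if $\epsilon=1$, on $q$. Its weight is the polynomial degree, and $dR=0$.
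\item $V=\bigoplus V_m$, where $V_m=L_m^*$ has degree $2m+1$ and weight $m$.
\item The differential preserves weight and raises word length in $V$ by one. The cohomology in word length $i$ and weight $j$ is $H^i(W;S^j)$, compatibly with multiplication by $R$.
\item $M\otimes_R\Q$ is the Chevalley--Eilenberg complex of $L$.
\end{enumerate}
The same holds for $K'$ and $S'$, with no linear generators in $R$.
\end{thm}

\begin{proof}
We treat $K$; for $K'$, replace $c$ by zero. The minimal model $M$ has $c$ generators of degree two, $\epsilon$ of degree four, and $l_m$ of degree $2m+1$ for $m\ge2$. Let $R$ be generated by the even generators. The differential vanishes in degrees at most four, for degree reasons. The ring $S^W$ contains the algebraically independent elements listed in (a), the linear ones being a basis of the forms that vanish on $\h'$. Since $H^*(BK)\to S^W$ is onto, a dimension count shows that it is bijective in degrees two and four. Hence $R$ maps isomorphically onto the polynomial ring on these elements. In particular, $R$ injects into $H^*(M)$.

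The algebra $M$ is also a minimal model for the rational forms on $BN(T)$, so $\psi$ lifts to an automorphism of $M$. Its eigenvalues in positive degrees have the form $3^j$ with $j\ge1$. This follows by induction on the degree: the indecomposables of degree $k$ are an extension of a subquotient of the decomposables of degree $k+1$ by a quotient of $H^k(M)$. Give weight $j$ to the generalized eigenspace of $3^j$, and choose homogeneous generators. Weight is additive under products and is preserved by $d$.

Call $\deg x-2\operatorname{weight}x$ the \emph{excess} of $x$. By \eqref{split}, the cohomology of excess $i$ and weight $j$ is $H^i(W;S^j)$. The ring $R$ has excess zero. We show that every odd generator has excess one.

Suppose that $v$ is an odd generator of negative excess and of least possible degree. Then $dv$ has excess at most zero. It is a polynomial in $R$ and in odd generators of positive excess, so $dv\in R$. Since $R$ injects into cohomology, $dv=0$. By minimality, $v$ then represents a nonzero class of negative excess, which is impossible. Thus a generator of degree $2m+1$ has weight at most $m$.

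Let $V_j$ be the span of the odd generators of weight $j$. Assume inductively that, for each $m<j$, the space $V_m$ is the span of the generators of degree $2m+1$. In weight $j$, the decomposables and the cohomology are finite dimensional, so $V_j$ is too. Modulo $t^{j+1}$, the Euler characteristic series of $M$ is
\[
\frac{\prod_{m\le j}(1-t^m)^{\dim V_m}}{(1-t)^c(1-t^2)^\epsilon}.
\]
Comparison with \eqref{euler} and \eqref{kac} gives $\dim V_j=l_j$. The $l_j$ generators of degree $2j+1$ have weight at most $j$, and by induction they do not have weight less than $j$. So they span $V_j$.

Excess is therefore word length in $V$, which proves (a)--(c). The differential of $M\otimes_R\Q$ is quadratic, and the quadratic part of a minimal differential is dual to the Samelson product \cite[\S21]{FHT}. This proves (d).
\end{proof}

\begin{cor}\label{compare}
Let $K$ be indefinite.
\begin{enumerate}[(a)]
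\item If $L$ is free, then $H^i(W;S)=0$ for all $i\ge2$.
\item If $j\le w+1$ and $\rel_j\ne0$, then $H^2(W;S^j)\ne0$.
\item $L$ has no infinite dimensional abelian subalgebra.
\end{enumerate}
\end{cor}

\begin{proof}
Filter $M$ by the weight of the factor in $R$. The filtration is finite in each total weight. It gives a spectral sequence from $R\otimes H^i(L)$ to $H^i(W;S)$, which proves (a).

In (b), the group $H^2(L)_j$ is nonzero by \eqref{hopf}. It lies in filtration zero, so it receives no differential. The differentials leaving it land in subquotients of $R_k\otimes H^3(L)_{j-k}$ with $k\ge1$, and these vanish by \eqref{hopf}.

For (c), divide $M$ by the polynomial generators of $R$ one at a time. The long exact sequences preserve the vanishing of cohomology in word length greater than $n$. So the connected graded algebra $U(L)$ has global dimension at most $n$. It is free over the enveloping algebra of any subalgebra, so every subalgebra has cohomological dimension at most $n$.
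\end{proof}

\section{Vanishing results and the proofs of Theorems \ref{C} and \ref{D}}\label{vanish}

We begin with the affine groups, for which we refer to \cite[Chapter 6]{Ka3}. Let $A$ be affine of size $\ell+1$, with null root $\delta$ and invariant form $q$. Then $\h'=\ker\delta$. Its quotient $\bar\h$ by the central line $\Q\kappa$ is positive definite of dimension $\ell$. The group $W$ is the semidirect product of a lattice of translations $t_\lambda$, with $\lambda\in\bar\h$, and an irreducible finite Weyl group $\overline W$. On $\h'$ we have, for a suitable choice of $\kappa$,
\begin{equation}\label{translate}
t_\lambda x=x-(x,\lambda)\kappa .
\end{equation}
Away from $\h'$, the translation orbits are Zariski dense in the common level sets of $\delta$ and $q$. Consequently
\[
S^W=\Q[\delta,q],\qquad (S')^W=\Q[\bar\h]^{\overline W}.
\]

\begin{lem}\label{affine}
Let $K$ be affine with $\ell+1$ nodes.
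\begin{enumerate}[(a)]
\item $\ell-1\le\dim L\le\ell$.
\item If $\ell\ge2$, then there is $d\ge3$ with $H^1(W;S^{d-1})\ne0$ and $\pi_{2d-1}(K)\otimes\Q\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
The invariants of positive degree in $S'$ extend over $BK'$, so they act as zero on $H^*(K'/T')$. The quotient of $S'$ by the ideal that they generate has Hilbert series $\overline W(t)/(1-t)$. Hence
\[
P(t)\le W(t)\le P(t)\,\overline W(t)/(1-t)\qquad(0<t<1).
\]
Since $W(t)$ has a pole of order $\ell$ at $t=1$, part (a) follows.

For (b), take a basic invariant of $\overline W$ of degree $d\ge3$. It lies in $(S')^W$ but is not the restriction of an element of $\Q[\delta,q]$. The connecting homomorphism of $0\to S\xrightarrow{\delta}S\to S'\to0$ therefore sends it to a nonzero element of $H^1(W;S^{d-1})$.

Deleting a special node gives a simple compact subgroup $G\le K'$ with Weyl group $\overline W$, and $H^*(BK')\to H^*(BG)$ is onto. The minimal model of $BG$ is $H^*(BG)$, so the map of minimal models is onto, and hence onto on indecomposables. Thus $\pi_{2d-1}(G)\otimes\Q\ne0$ injects into $\pi_{2d-1}(K)\otimes\Q$.
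\end{proof}

\begin{lem}\label{elementary}
If the diagram is elementary, then $H^i(W;S)=0$ for all $i\ge1$. Otherwise $H^1(W;S)\ne0$.
\end{lem}

\begin{proof}
By the K\"unneth formula we may assume that the diagram is connected and that $W$ is infinite.

Suppose that $n=2$, so $W(t)=(1+t)/(1-t)$. In the indefinite case, \eqref{kac} gives $L=0$, and Theorem \ref{bigraded} applies. In the affine case, the series \eqref{euler} equals the Hilbert series of $S^W$. Since the complex \eqref{davis} stops at $C^1$, we get $H^1=0$.

Suppose that $n\ge3$. The affine case is Lemma \ref{affine}(b). In the indefinite case $L\ne0$. Indeed, $1/W(t)$ is bounded as $t\to\infty$ by \eqref{steinberg}, whereas $(1-t)^n/(1-t^2)^\epsilon$ is not. A generator of $V$ of least weight is then a cocycle and is not a coboundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
If the diagram is elementary, all the groups $N^k$ of Proposition \ref{phantom} vanish. Otherwise $N^{2m+1}\ne0$ for some $m\ge1$, and detection fails for the target $SU(m+1)$. If $\Gamma$ is affine with at least three nodes, Lemma \ref{affine}(b) gives an obstruction for self-maps in degree $2d-1$.
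\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
As a $W_J$-module, $\h$ is the sum of the realization of $A_J$ and a trivial module. So the vanishing of $H^i(W_J;S)$ depends only on $A_J$. Elementary diagrams are covered by Lemma \ref{elementary}.

In a gluing, $W$ is the amalgam of $W_{J_1}$ and $W_{J_2}$ over $W_{J_1\cap J_2}$. By the Mayer--Vietoris sequence and Lemma \ref{elementary}, $H^i(W;S)$ embeds in $H^i(W_{J_1};S)\oplus H^i(W_{J_2};S)$ for $i\ge2$. This also covers three-node diagrams with some $m_{ij}=\infty$.

It remains to treat three nodes when $W$ is infinite and all $m_{ij}$ are finite. Here $H^i=0$ for $i>2$, and
\[
H^2(W;S)=S/(S^{s_1}+S^{s_2}+S^{s_3});
\]
see \cite[Lemma 6.2]{Fo} or \cite{RZ}. The graded dual of this quotient consists of the elements of $\operatorname{Sym}(\h)$ negated by each $s_i$. Such an element is negated by every reflection, so it is divisible by every real coroot (compare \cite[Proposition 7.4]{Fo}). There are infinitely many pairwise non-proportional real coroots, so the element is zero.
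\end{proof}

\section{Odd weights and the proof of Theorem \ref{A}}\label{odd}

By Proposition \ref{phantom}, a nonzero class in $H^2(W;S^j)$ obstructs detection for self-maps when $L_{j+1}\ne0$. Some $L_m$ can vanish, so we need the following result.

\begin{prop}\label{oddweights}
Let $K$ be indefinite with $n\ge3$.
\begin{enumerate}[(a)]
\item If $A$ is symmetrizable, then $L_m\ne0$ for infinitely many odd $m$.
\item If $A$ is not symmetrizable, then $L_m\ne0$ for all odd $m$ with $5\le m\le w+2$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $J$ minimal among the connected non-spherical subdiagrams with at least three nodes. In case (b), choose it inside a non-symmetrizable cycle without chords. Such a cycle exists: take a shortest cycle that violates the cyclic product criterion for symmetrizability \cite[Exercise 2.1]{Ka3}. Thus, in case (b), $J$ is either a path or a non-symmetrizable cycle.

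If $|J|\ge4$, every proper subdiagram of $J$ is spherical. By Lann\'er's classification \cite[Section 6.9]{Da}, and since $m_{ij}\in\{2,3,4,6,\infty\}$, there are three possibilities. The diagram $J$ is indefinite with three nodes, or it is a cycle with labels $(4,3,3,3)$, $(4,3,4,3)$ or $(4,3,3,3,3)$, or it is affine.

When $J$ is indefinite, write
\[
1/P_J(t)=1-g(t),\qquad g(t)=\sum_{m\ge2}g_mt^m .
\]
The series $g$ is computed from \eqref{steinberg} and \eqref{kac}. For $m<w(K(A_J))$, the coefficient $g_m$ is the number of generators of $L(K(A_J))$ of weight $m$. Suppose that $g_2,\dots,g_{m-2}\ge0$. Then $\dim L_m(K(A_J))-g_m$ is the dimension in weight $m$ of the free Lie algebra with $g_j$ generators in each weight $j\le m-2$; compare \cite{ZJ2}. So Lemma \ref{heredity} gives
\begin{equation}\label{lower}
l_m\ge g_m\qquad\text{if }g_2,\dots,g_{m-2}\ge0 .
\end{equation}

\emph{Case 1: $J$ is indefinite with three nodes.} By Theorem \ref{C} and Corollary \ref{compare}(b), $L(K(A_J))$ is free. Hence all $g_m\ge0$. Put
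\[
h_m=m-1-\sum_{i<j}\lfloor m/m_{ij}\rfloor .
\]
If $J$ is symmetrizable, then $g_m=h_m$. Otherwise $g_m=h_3+h_5+\dots+h_m$ for odd $m$.

If $J$ is a path, either one edge label is $\infty$, or the edge labels are $(4,6)$ or $(6,6)$. For odd $m$ this gives $h_m\ge(m-3)/6$ or $h_m\ge(m-1)/12$, respectively. If $J$ is a triangle, then $\sum1/m_{ij}\le11/12$. So $h_m\ge m/12-1$, which shows that $h_m\ge0$ and $h_m\to\infty$; also $h_5\ge1$. In all cases \eqref{lower} gives the claim.

\emph{Case 2: $J$ is one of the three cycles.} For non-symmetrizable cycles with labels $(4,3,3,3)$ and $(4,3,4,3)$, the series $g(t)$ is respectively
\[
\frac{t^3+t^5+t^6+t^{10}(1-t^2)}{(1-t^2)(1-t^4)(1-t^6)},\qquad
\frac{2t^3+t^4+2t^5+t^6+t^{10}(1-t^2)}{(1-t^2)(1-t^4)(1-t^6)} .
\]
Of the three cycles, only $(4,3,4,3)$ can be symmetrizable, and then
\[
g(t)=t^2+\frac{2t^3+2t^5+t^6+t^{10}+t^4(1-t^8)}{(1-t^4)(1-t^6)} .
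\]
These three series have nonnegative coefficients, which are positive for all odd $m\ge3$. For the cycle $(4,3,3,3,3)$ the expansion gives
\[
(g_2,\dots,g_{19})=(0,1,1,2,2,4,2,5,3,7,3,8,3,9,1,9,-1,9).
\]
Since $g_{18}<0$, Lemma \ref{heredity} gives $w\le18$. So we need only the odd $m\le19$, and for these \eqref{lower} applies.

\emph{Case 3: $J$ is affine.} We construct classes in $H^1(W;S')$. They are analogues, for Coxeter groups, of Millson's classes supported on totally geodesic hypersurfaces \cite{Mi}. Let $\Phi^\pm$ be the positive and negative real roots of $K$. For $k\ge1$ and $u\in W$, set
\[
z_k(u)=\sum_{\beta\in\Phi^+\cap u\Phi^-}\beta^{2k-1}\in(S')^{2k-1}.
\]
Because the exponent is odd, $z_k(uv)=z_k(u)+u\,z_k(v)$. So $z_k$ is a cocycle.

Use the notation of Section \ref{vanish} for $A_J$; here $\ell\ge2$. Let $Z$ be the set of pairs $(x,\lambda)$ such that $x\in\h'_J\otimes\mathbb R$ has $q(x)=1$, $t_\lambda$ is a translation in $W_J$, and $(x,\lambda)=0$. By \eqref{translate}, $t_\lambda$ fixes $x$. For any cocycle $z$, the function
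\[
(x,\lambda)\longmapsto z(t_\lambda)(x)
\]
on $Z$ therefore depends only on the cohomology class of $z$.

Let $\gamma$ run over the finitely many restrictions to $\h'_J$ of the real roots of $J$. These are linear forms on $\bar\h$. The roots with restriction $\gamma$ form an arithmetic progression, with step $\delta/\nu_\gamma$ say. The inversion set of $t_\lambda$ contains a number of them proportional to $\nu_\gamma|\gamma(\lambda)|$ for one sign of $\gamma(\lambda)$, and none for the other sign. Hence the function attached to $z_k$ is a nonzero constant multiple of the directional derivative $\partial_\lambda p_k(x)$, where
\[
p_k=\sum_\gamma\nu_\gamma\gamma^{2k}.
\]
Rational directions are dense, and the orthogonal complement of a rational direction is spanned by lattice vectors. So a polynomial $p$ on $\bar\h$ satisfies $\partial_\lambda p(x)=0$ throughout $Z$ only if it is constant on the sphere $q=1$.

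Suppose that (a) fails. By Theorem \ref{bigraded} for $K'$, the odd weight part of $H^1(W;S')$ is then a finitely generated $\Q[q]$-module. Since $q=1$ on $Z$, its functions on $Z$ span a finite dimensional space. So do the restrictions of the $p_k$ to the sphere. Equivalently, the sequences $(p_k(x))_{k\ge1}$, for $x$ on the sphere, span a finite dimensional space. But their growth rates $\lim_kp_k(x)^{1/k}=\max_\gamma\gamma(x)^2$ take infinitely many values. This contradiction proves (a).

In case (b), Theorem \ref{bigraded} for $K'$ gives $H^1(W;(S')^m)\subset V_m$. It therefore suffices to show that $p_k$ is not constant on the sphere for $k\ge3$. Here $J$ is a path, so its Coxeter type is $\widetilde C_\ell$, $\widetilde G_2$ or $\widetilde F_4$.

For $\widetilde C_\ell$ with $\ell\ge3$, each $\gamma$ involves at most two of the standard orthonormal coordinates. So $p_k$ has no monomial in three variables, whereas $q^k$ does.

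For $\widetilde C_2$, $\widetilde G_2$ and $\widetilde F_4$, the root lines fall into two $\overline W$-orbits that are interchanged by an isometry. Write $p_k=a_1f_1+a_2f_2$, where $f_i$ is the sum of the $2k$-th powers of unit linear forms, one for each line in the $i$-th orbit. By the list of real roots in \cite[Proposition 6.3]{Ka3}, the ratio of $a_1$ and $a_2$, in a suitable order, is one of
\[
2^k,\quad2^{k-1},\quad3^k,\quad3^{k-1},\quad(1+2^{2k-1})/2^k.
\]
In particular $a_1\ne a_2$. Let $e_i$ be a unit vector on a line of the $i$-th orbit. Then $f_1(e_1)=f_2(e_2)\ge1$. In the three types, $f_1(e_2)=f_2(e_1)$ equals $2\cdot2^{-k}$, $2(3/4)^k$ and $6\cdot2^{-k}$ respectively, and these are less than one for $k\ge3$. Thus
\[
p_k(e_1)-p_k(e_2)=(a_1-a_2)\bigl(f_1(e_1)-f_1(e_2)\bigr)\ne0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If the diagram is elementary, then $L=0$ and all five conditions hold by Lemma \ref{elementary}. So let $K$ be indefinite with $n\ge3$. Conditions (iii), (iv) and (v) are equivalent by Corollary \ref{compare}. If (iv) holds, the kernel of restriction to $BT$ is $H^1(W;S)$. It lies in odd degrees at least five, where an indefinite $K_1$ has no rational homotopy. Proposition \ref{phantom} then gives (ii), and (ii) implies (i).

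Now suppose that $L$ is not free. We will find $j$ such that
\begin{equation}\label{goal}
H^2(W;S^j)\ne0\quad\text{and}\quad L_{j+1}\ne0 .
\end{equation}
Then the factor of degree $2j+2$ in Proposition \ref{phantom} is uncountable, which completes the proof. By Corollary \ref{compare}(b), $H^2(W;S^w)\ne0$.

\emph{Suppose that $A$ is symmetrizable.} Since $q$ is nondegenerate on $\h$, the harmonic polynomials give a $W$-invariant complement to $qS^j$ in $S^{j+2}$. Hence $H^2(W;S^{w+2k})\ne0$ for all $k\ge0$. By Proposition \ref{oddweights}(a), $L_m\ne0$ for infinitely many odd $m$. The same is true for even $m$. Otherwise the elements of large odd weight would span an infinite dimensional abelian subalgebra, contrary to Corollary \ref{compare}(c). So \eqref{goal} holds for some $j=w+2k$.

\emph{Suppose that $A$ is not symmetrizable.} If $L_{w+1}\ne0$, take $j=w$. Otherwise $\rel_{w+1}=F_{w+1}$, and Proposition \ref{oddweights}(b) shows that $w$ is odd and $L_{w+2}\ne0$. By Corollary \ref{compare}(b), we can take $j=w+1$ once we know that $F_{w+1}\ne0$.

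Let the underlying graph have $e$ edges, $\tau$ triangles and valences $d_v$. Let $\mu$ be the number of edges with $m_{ij}\ge4$; here $\mu\ge1$. Sorting elements by their supports shows that $W$ has $\binom n2+e$ elements of length two and $\binom n3+(n-1)e+\mu+\sum_v\binom{d_v}2-\tau$ elements of length three. So \eqref{kac} gives
\[
l_2=e-n,\qquad l_3=\mu+l_2+\sum_v\binom{d_v-1}2-\tau .
\]
If $l_2\ge2$, then $F$ is nonzero in every positive even weight, and we are done. If $l_2=1$, then $\tau\le2$ and $\sum_v(d_v-2)=2$, so $l_3\ge2$. If $l_2=0$, then $\tau\le1$. Since $n\ge4$ by Theorem \ref{C}, any triangle has a node of valence at least three, so $l_3\ge1$.

Thus we may assume that $l_2\le1$ and $F_3\ne0$. If $w\ge7$, then $F_{w-2}\ne0$ by Proposition \ref{oddweights}(b), and $0\ne[F_3,F_{w-2}]\subset F_{w+1}$. If $w=5$, a relation of weight five forces $l_2=1$. Then $l_3\ge2$, and $0\ne[F_3,F_3]\subset F_6$.
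\end{proof}

\section{Explicit $\lim^2$ computations and the proof of Theorem \ref{B}}\label{examples}

We begin with the 2-spherical counterexample. By Theorem \ref{C}, no indefinite counterexample has fewer nodes.

\begin{exmp}\label{K4}
Let $A$ be the $4\times4$ matrix with $a_{ij}=-1$ for all $i\ne j$. It is nonsingular and indefinite, and every three-node subdiagram is $\widetilde A_2$. We claim that $H^2(W;S^6)\ne0$.

The symmetric group $\Sigma_4$ acts on the diagram, and hence on the complex \eqref{davis}. The transposition $(ij)$ acts on $\h$ as the reflection in $\alpha_i-\alpha_j$. We compute the multiplicity of the sign representation of $\Sigma_4$ in polynomial degree six.

In $C^0$ it is one, given by $\prod_{i<j}(\alpha_i-\alpha_j)$.

In $C^1$ it counts the polynomials negated by $s_1$, $(23)$ and $(34)$. These reflections generate a group of type $A_1\times A_2$, whose basic invariants on $\h$ have degrees $1,2,2,3$. The polynomials in question are the products of $\alpha_1(\alpha_2-\alpha_3)(\alpha_2-\alpha_4)(\alpha_3-\alpha_4)$ with invariants of degree two. The multiplicity is three.

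In $C^2$, note that $(12)$ reverses the orientation of the hexagonal cell of $W_{\{1,2\}}$. So we count the polynomials fixed by $(12)$ and negated by $s_1$, $s_2$ and $(34)$. These reflections generate a group of type $G_2\times A_1$, with basic invariants of degrees $1,2,2,6$. The polynomials are the products of $\alpha_1\alpha_2(\alpha_1+\alpha_2)(\alpha_3-\alpha_4)$ with invariants of degree two. The multiplicity is again three.

The alternating sum is $1-3+3=1$. By Theorem \ref{bigraded}, $H^0(W;S^6)=\Q q^3$, which is the trivial representation. So the sign representation occurs in $H^2(W;S^6)=\lim^2H^{12}(D_K)$.
\end{exmp}

\begin{remk}\label{error}
The proof of \cite[Theorem 5.9]{Fo} uses \cite[Lemma 7.6]{Fo}. That lemma asserts that the anti-invariants of a finite dihedral group $\langle s,t\rangle$ are fixed by a suitable third reflection. This is false: in Example \ref{K4}, the reflection $s_3$ does not fix $\alpha_1\alpha_2(\alpha_1+\alpha_2)$.
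\end{remk}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{heredity}, it suffices to show that $L$ is not free for the diagrams (a)--(d) themselves.

In (a), Lemma \ref{affine} gives $2\le\dim L<\infty$, so $L$ is not free.

In (b), freeness would give $g_m\ge0$ for all $m$, in the notation of Section \ref{odd}. The poles of \eqref{steinberg} are roots of unity, so $g(t)$ converges for $0<t<1$, and we would have $1/P_J(t)\le1$ there. But \eqref{steinberg}, \eqref{kac} and $\chi(W_J)>0$ show that $1/P_J(t)\to+\infty$ as $t\to1^-$.

In (c), $L$ is a product of two Lie algebras. Both are nonzero, by Lemma \ref{affine}(a) and the proof of Lemma \ref{elementary}. So $L$ is not free.

Case (d) follows from Example \ref{K4} and Corollary \ref{compare}(a).

A hyperbolic diagram with $n\ge5$ nodes either has an affine subdiagram with $n-1$ nodes, or has only spherical proper subdiagrams. In the second case it is the cycle $(4,3,3,3,3)$, for which $\chi=11/5760>0$.

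Finally, let the diagram be simply laced and indefinite. A minimal non-spherical subdiagram is affine, so (a) applies unless there is a triangle. The connected four-node diagrams containing a triangle are (d) and the two stated exceptions. If $n\ge5$, choose a connected five-node subdiagram $J$ containing a triangle, and let $e\ge5$ be its number of edges. We show that $\chi(W_J)>0$.

The two-node subsets contribute $10/4-e/12$ to $\chi(W_J)$. A three-node subset with $k$ edges contributes $-(3-k)/24$, and each edge lies in three such subsets. Therefore
\[
\chi(W_J)=\frac{e-6}{24}+\sum_{I\subset J\text{ spherical},\ |I|=4}\frac1{|W_I|}.
\]
This is positive if $e\ge7$.

If $e=6$, we need one spherical four-node subset. Delete a node $v$ of valence at least three. The remainder is spherical unless it is a triangle together with an isolated node. In that case $v$ is joined to the isolated node and to two nodes of the triangle. Deleting one of those two nodes instead leaves $A_4$.

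If $e=5$, then $J$ is a triangle with a tail of length two, with two pendant nodes at one vertex, or with pendant nodes at two vertices. The sum over $I$ is respectively
\[
\frac2{120}+\frac1{36},\qquad\frac1{24}+\frac2{192},\qquad\frac2{48}+\frac1{120}.
\]
Each of these exceeds $1/24$, so (b) applies.
\end{proof}

\begin{quest}\label{open}
Is $L(K)$ free for the two simply laced diagrams not covered by Theorem \ref{B}?
\end{quest}

\noindent
For the triangle with one pendant node, the even subgroup $W^+$ of the Weyl group is $PSL_2(\Z[\omega])$, where $\omega=e^{2\pi i/3}$ \cite{FKN}. The harmonic polynomials of degree $j$ complexify to $E_j=\operatorname{Sym}^j\mathbb C^2\otimes\overline{\operatorname{Sym}^j\mathbb C^2}$. By Theorem \ref{A}, detection for this group is equivalent to the statement that the nontrivial element of $W/W^+$ acts by $-1$ on $H^2(PSL_2(\Z[\omega]);E_j)$ for every $j$. This concerns level one Bianchi modular forms of all weights at once. See \cite{FGT} for computations of such cohomology groups in bounded weight.

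\end{document}
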